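\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title[First-passage competition with tangent shapes]{First-passage competition with tangent shapes: the exact threshold for positive density of both species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two species compete on the oriented square lattice. The second one is strictly faster in every direction except the diagonal, where the two shape functions are tangent, with a ratio of curvatures $b\in(0,1)$. We prove that both species can occupy a set of positive density if and only if $b\ge 3/4$. The value $3/4$ comes from the Kardar--Parisi--Zhang exponent $2/3$, so the size of the fluctuations decides the law of large numbers. Our proof of the critical case rests on the sign of the mean of the Tracy--Widom law. Above the threshold, the interface lies with positive probability at distance $t^{\alpha+o(1)}$ from the diagonal, where $\alpha=1/(1+\sqrt{1-b})$. We only use one-point fluctuation estimates, and the results are unconditional for the corner growth model with shifted exponential weights.
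\end{abstract}

\maketitle

\section{Introduction}

Let two species spread over a lattice according to random passage times, each site being kept by its first occupant. How much faster must one of them be to drive out the other? For exponential times on $\Z^d$, H\"aggstr\"om and Pemantle \cite{HP1,HP2} predicted that any advantage is enough. Coexistence of identical species is known to be possible \cite{HP1,GM1,Hof}. For different rates, it was excluded outside a countable set of ratios in \cite{HP2}, and in the half-plane in \cite{ADH}. Amir, Elboim and Kozma \cite{AEK} recently excluded it in the whole plane. For stochastically ordered laws on $\Z^2$, Garet and Marchand \cite{GM2} ruled out \emph{strong coexistence}, the event that both species get a positive density.

In all these results, the two asymptotic shapes either coincide or are strictly nested. For two general laws, another situation must occur. If one species is gradually made faster, the shapes first cross and end up nested, and at the transition they are \emph{tangent}. One species is then faster in almost every direction and slower in none. The shape theorem cannot tell whether this species takes over, because the other one may hold the direction of contact and shelter a whole sector behind it.

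We settle this case on the oriented square lattice, under fluctuation assumptions that are known for exponential weights. The outcome depends only on the ratio of the curvatures at the point of contact. It changes at the value $3/4$, which itself belongs to the coexistence phase. We work on the oriented lattice because sharp fluctuation estimates are available there, and we prove nothing about the non-oriented model. The oriented model with two identical exponential species is that of Ferrari and Pimentel \cite{FP}, who showed that its interface has a random direction with a continuous law. Here, only two directions will be possible.

\subsection*{General notations}
A \emph{site} is a point $z=(t,x)\in\Z^2$ with $t+x$ even. We call $t=t(z)$ its \emph{level}, $x=x(z)$ its \emph{position} and $x/t$ its \emph{slope}. When $x$ is real, $(t,x)$ stands for a nearest site of level $t$, and we omit integer parts of levels when they are harmless. A path has steps $(1,\pm1)$, and $u\preceq v$ means that some path goes from $u$ to $v$. We put $o=(0,0)$ and $\mathcal Q=\{z:o\preceq z\}$. The letters $C,c$ denote positive constants that may change from line to line.

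\subsection*{Assumptions on passage times}
Let $\omega^1$ and $\omega^2$ be two independent families of i.i.d.\ real weights indexed by the sites, with laws $\nu_1$ and $\nu_2$. The $i$-weight of a path is the sum of $\omega^i$ over its sites, the first one excepted. Let $T_i(u,v)$ be the least $i$-weight of a path from $u$ to $v$. We will only compare paths of the same length, so the weights need not be positive. We assume:
\begin{itemize}
\item[(K1)] $\nu_1$ and $\nu_2$ have no atoms, and $\int e^{\lambda|y|}\,d\nu_i(y)<\infty$ for some $\lambda>0$.
\end{itemize}
By Martin \cite{Mar}, there are even, convex and continuous functions $\psi_i$ on $[-1,1]$ such that, with $q_i(t,x)=t\psi_i(x/t)$, almost surely $T_i(o,z)=q_i(z)+o(t(z))$ uniformly on $\mathcal Q$. Our other assumptions are the following.
\begin{itemize}
\item[(K2)] $\psi_2(\theta)<\psi_1(\theta)$ for $\theta\ne0$, and $\psi_i(\theta)=\mu+\kappa_i\theta^2+O(|\theta|^3)$ with $0<\kappa_2<\kappa_1$.
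\item[(K3)] $\P(|T_i(o,z)-q_i(z)|\ge yt^{1/3})\le Ce^{-cy}$ for $y\ge0$ and $z=(t,x)$ with $t\ge1$ and $|x|\le t/2$.
\item[(K4)] As $t\to\infty$ with $x/t\to0$, $t^{-1/3}(T_2(o,z)-q_2(z))$ converges in law to a variable $\chi$ such that $\E\chi>0$ and $\P(\chi<0)>0$.
\end{itemize}
Assumption (K2) describes the tangency. Species $1$ is called \emph{weak} and species $2$ \emph{strong}. Assumptions (K3) and (K4) are the usual predictions for the Kardar--Parisi--Zhang class. We set
$$b=\frac{\kappa_2}{\kappa_1}\in(0,1),\qquad \alpha=\frac1{1+\sqrt{1-b}}.$$
Thus $\alpha$ is the smaller root of $P(\gamma)=b\gamma^2-2\gamma+1$, and $P<0$ on $(\alpha,1]$. Moreover, $\alpha-2/3$ has the sign of $b-3/4$.

\subsection*{Construction of the competition model}
The source $s_1=(1,-1)$ is weak and the source $s_2=(1,1)$ is strong. We allow the weak species a head start $h\ge0$, and put $\tau(s_1)=\omega^1(s_1)-h$ and $\tau(s_2)=\omega^2(s_2)$. A site $z\in\mathcal Q$ of level at least $2$ has one or two parents in $\mathcal Q$ at the previous level. Let $z'$ be the one with the smaller value of $\tau$, and let $i$ be its species. Then $z$ goes to species $i$, and $\tau(z)=\tau(z')+\omega^i(z)$. Iterating $z\mapsto z'$ gives the \emph{lineage} of $z$, a path from $s_i$ made of sites of species $i$.

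By induction, the weak sites of each level lie to the left of the strong ones, and the two edges of $\mathcal Q$ belong to different species. The \emph{interface} $I(t)$ is the position of the leftmost strong site of level $t$. It satisfies $|I(t+1)-I(t)|=1$. We define
$$\D=\{I(t)/t\to0\}.$$

\subsection*{Statement of results}

\begin{theorem}\label{main}
Assume (K1)--(K4).

\noindent 1. Almost surely, $I(t)/t$ tends to $0$ or to $-1$. Thus both species have density $1/2$ on $\D$, and the weak species has density $0$ outside $\D$.

\noindent 2. If $b<3/4$, then $\P(\D)=0$ for every $h$.

\noindent 3. If $b\ge3/4$, then $\P(\D)\to1$ as $h\to\infty$. If moreover the support of $\nu_1$ is unbounded below, then $\P(\D)>0$ for every $h$.
\end{theorem}

In the coexistence phase, the interface has an exponent which varies continuously with $b$.

\begin{theorem}\label{exponent}
Assume (K1)--(K4) and $b>3/4$. Almost surely, $I(t)\le t^{\alpha+o(1)}$. The probability that $I(t)\ge t^\alpha/\log t$ for all large $t$ tends to $1$ as $h\to\infty$. It is positive for every $h$ if the support of $\nu_1$ is unbounded below.
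\end{theorem}

In the two-type corner growth model, a site takes the type of the parent that is filled last, and is itself filled after a waiting time whose law depends on this type. This is our model with $h=0$ and $\omega^i$ equal to minus the waiting time.

\begin{coro}\label{corner}
Let $W$ be exponential with mean $1$, and let $b\in(0,1)$. In the corner growth model where type $1$ waits for a time distributed as $W$ and type $2$ for a time distributed as $bW+2(1-b)$, strong coexistence has positive probability if and only if $b\ge3/4$. If $b>3/4$, then $I(t)=t^{\alpha+o(1)}$ with positive probability.
\end{coro}

Here is the heuristic picture, with $\mu=0$ and $\kappa_1=1$. The weak species reaches $(t,x)$ along a straight line, at a cost $x^2/t$. The strong species has to go round the weak territory. Following a curve $x(\cdot)$ costs it $b\int x'^2$, and for $x(t)=t^\gamma$ the two costs agree when $P(\gamma)=0$. Equal-time computations of this kind are classical for deterministic fronts, see \cite{Kor}. The weak species is thus protected by a margin of order $t^{2\alpha-1}$, which beats the fluctuations $t^{1/3}$ when $\alpha>2/3$. When $\alpha=2/3$, it is saved by the extra cost of following a curve in a random medium.

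\subsection*{Organization of the paper}
Section~\ref{prelim} contains the first-passage estimates and the proof of Corollary~\ref{corner} from the theorems. The first point of Theorem~\ref{main} is proved in Section~\ref{macro}. Section~\ref{strong} gives the second point and the upper bound of Theorem~\ref{exponent}. Sections~\ref{super} and~\ref{critical} deal with coexistence for $b>3/4$ and $b=3/4$ respectively.

\section{Preliminary results}\label{prelim}

\subsection{The exponential case}

\begin{proof}[Proof of Corollary~\ref{corner}]
Let $G(m,n)$ be the last-passage time across an $m\times n$ rectangle of exponential weights. It has the law of the top eigenvalue of a complex Wishart matrix \cite{Joh}. Put $\bar G=n^{-1/3}(G(m,n)-(\sqrt m+\sqrt n)^2)$. When $m/n$ stays in a compact subset of $(0,\infty)$, we have $\P(|\bar G|\ge y)\le Ce^{-cy}$; see \cite{LR} and \cite[Theorem 4.1]{BGZ}. When $n\to\infty$ and $m/n\to1$, $\bar G$ converges in law to a positive multiple of a GUE Tracy--Widom variable \cite{Joh,Johnstone}. That variable has a negative mean and full support.

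Omitting the first weight changes none of this, so (K3) and (K4) hold. Finally, $\psi_1(\theta)=-1-\sqrt{1-\theta^2}$ and $\psi_2+2=b(\psi_1+2)$, which gives (K2) with ratio $b$. The support of $\nu_1$ is unbounded below, and both theorems apply.
\end{proof}

\subsection{First-passage percolation results}
The same increasing affine map can be applied to all the weights, with no other effect than a rescaling of $h$. From now on, we thus assume
$$\mu=0,\qquad\kappa_1=1,\qquad\kappa_2=b.$$

\begin{lemma}\label{shape}
Almost surely, $T_i(u,v)=q_i(v-u)+o(t)$ uniformly over $o\preceq u\preceq v$ with $t(v)\le t$. The same holds for the weights $\max(\omega^1,\omega^2)$, with their own shape function.
\end{lemma}

\begin{proof}
Outside an event of superpolynomially small probability, all the weights involved are bounded by $\log^2t$. For weights truncated at this height, resampling one level changes $T_i(u,v)$ by at most $2\log^2t$. By Azuma's inequality, $T_i(u,v)$ is therefore within $\eps t$ of its median outside an event of superpolynomially small probability. By the shape theorem, the median is $q_i(v-u)+o(t)$. We conclude with the Borel--Cantelli lemma.
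\end{proof}

The next lemma bounds passage times with free endpoints. Its proof, which extends a path to two fixed points, is borrowed from Basu, Sidoravicius and Sly \cite{BSS}.

\begin{lemma}\label{max}
There are $\varphi_0,C_0,C,c>0$ with the following property. Let $|\varphi|\le\varphi_0$, $R\ge1$ and $y\ge0$. Let $\mathcal W$ be a set of sites of the same level, with diameter at most $R^{2/3}$. With probability at least $1-Ce^{-cy}$, all the pairs $u\preceq v$ with $u\in\mathcal W$ and $v-u=(r,x)$, $r\le R$, satisfy
\begin{equation}\label{lower}
T_i(u,v)\ge\kappa_i(2\varphi x-\varphi^2r)-C_0|\varphi|^3R-yR^{1/3}.
\end{equation}
The same holds with the condition $v\in\mathcal W$ in place of $u\in\mathcal W$.
\end{lemma}

\begin{proof}
For bounded $R$ this follows from (K1), so let $R$ be large. Put $f(r,x)=\kappa_i(2\varphi x-\varphi^2r)$. If $\varphi_0$ is small, then
\begin{equation}\label{convex}
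\psi_i(\theta)\ge f(1,\theta)+c(\theta-\varphi)^2-C|\varphi|^3\qquad(|\theta|\le1).
\end{equation}
Indeed, this follows from (K2) near $0$, and $\psi_i$ is bounded away from $0$ elsewhere.

We may assume that $o\in\mathcal W$. Let $B_j$ be the event that \eqref{lower} fails for some pair with $x(v)-\varphi t(v)\in[j,j+1)R^{2/3}$. On $B_j$, select such a pair with $t(v)$ minimal, breaking ties by a fixed rule. The event that a given pair is selected only depends on the levels in $(0,t(v)]$. Put
$$u^*=(-R,-\varphi R),\qquad v_j=(3R,3\varphi R+jR^{2/3}).$$
The times $T_i(u^*,u)$ and $T_i(v,v_j)$ depend on other levels. By (K2) and (K3), with conditional probability at least $1/4$, each of them is at most the value of $f$ at its displacement plus $C(R^{1/3}+|\varphi|^3R)$. If $C_0$ is large, \eqref{convex} then gives
$$T_i(u^*,v_j)\le q_i(v_j-u^*)-(y+cj^2-C)R^{1/3}.$$
The slope of $v_j-u^*$ is in $[-1/2,1/2]$ whenever $B_j$ is not empty. So (K3) gives $\P(B_j)\le Ce^{-c(y+j^2)}$, and we sum over $j$. For the last assertion, exchange the roles of the two ends and select a pair with $t(u)$ maximal.
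\end{proof}

We will combine (K3) and Lemma~\ref{max} with the Borel--Cantelli lemma in two ways. Consider a deterministic family of instances of these estimates, each attached to a scale $t$. If polynomially many of them have a scale in $[t,2t]$, then almost surely all but finitely many hold with $y=\log^2t$. We call these the \emph{rough bounds}. If their number is at most a power of $\log t$, we can take $y=(\log\log t)^2$. We call these the \emph{fine bounds}.

\subsection{Comparisons with first-passage percolation}
Following lineages, we see that
\begin{equation}\label{deadline}
\tau(z)\ge T_1(o,z)-h\qquad\text{for every weak site }z.
\end{equation}
The \emph{neighbors} of $(t,x)$ are the sites $(t,x\pm2)$ that lie in $\mathcal Q$.

\begin{lemma}\label{path}
Let $z_0,\dots,z_n$ be a path with $z_0$ of species $i$, and let $S_k$ be its $i$-weight up to $z_k$. Assume that $\tau(z_0)+S_k<\tau(z')$ for each $k<n$ and each neighbor $z'$ of $z_k$ that is not of species $i$. Then every $z_k$ is of species $i$, and $\tau(z_k)\le\tau(z_0)+S_k$.
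\end{lemma}

\begin{proof}
If the conclusion holds for $z_k$, the best parent of $z_{k+1}$ is of species $i$, and its time is at most $\tau(z_k)$.
\end{proof}

\begin{lemma}\label{start}
Fix the weights. Let $a^1,a^2,\dots$ be sites of increasing levels, and let $\pi^n$ be a path from $s_1$ to $a^n$. Assume that for some $s_*$, the following holds for all $h$ and $n$: if $a^1,\dots,a^{n-1}$ are weak, then for every $z\in\pi^n$ with $s_*\le t(z)<t(a^n)$, the $1$-weight of $\pi^n$ up to $z$ is less than the time $\tau$ of each strong neighbor of $z$. Then all the $a^n$ are weak when $h$ is large enough.
\end{lemma}

\begin{proof}
Take $h$ so large that $-\tau(s_1)$ exceeds the sum of $|\omega^1|+|\omega^2|$ over the sites of $\mathcal Q$ of level at most $s_*$. Then Lemma~\ref{path} applies successively to $\pi^1,\pi^2,\dots$
\end{proof}

The process depends on $h$ and $\omega^1(s_1)$ only through their difference. Suppose that some property of the process almost surely holds for all large $h$. Then its probability tends to $1$ as $h\to\infty$. By Fubini's theorem, it is also positive for every $h$ when the support of $\nu_1$ is unbounded below. So Lemma~\ref{start} will give both forms of our coexistence statements.

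\section{The interface has only two possible directions}\label{macro}

We first show that a linear advantage in one direction spreads to the whole half of $\mathcal Q$ that contains it.

\begin{lemma}\label{spread}
The following holds almost surely. Suppose that there are strong sites $u_n$ whose levels tend to infinity, whose slopes tend to $\theta\neq0$, and such that $\limsup\tau(u_n)/t(u_n)<\psi_1(\theta)$. Let $\theta'\in(-1,1)$ with $\theta\theta'>0$. Then $(t,\theta't)$ is strong for all large $t$, and $\limsup\tau(t,\theta't)/t\le\psi_2(\theta')$.
\end{lemma}

\begin{proof}
Say that a strong site $u$ of level $t$ is \emph{$\eps$-ahead} if $\tau(u)\le q_1(u)-\eps t$. For each $\eps$ there is $\delta>0$ such that, if $u$ is $\eps$-ahead and $t$ is large, every $v\succeq u$ with $t(v)\le(1+\delta)t$ is strong and satisfies
\begin{equation}\label{small}
\tau(v)\le\tau(u)+q_2(v-u)+o(t).
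\end{equation}
Indeed, by Lemma~\ref{shape}, the partial weights of the $T_2$-geodesic from $u$ to $v$ are at most $C\delta t+o(t)$. By \eqref{deadline} and the continuity of $\psi_1$, the weak neighbors of its sites have times at least $q_1(u)-\eps t/2$. So Lemma~\ref{path} applies.

Using \eqref{small} once with a short displacement of slope $0$, we may assume that $|\theta|<1$. Let $K\subset(-1,1)\setminus\{0\}$ be a compact interval with $\theta$ and $\theta'$ in its interior. The functions $\psi_i$ are Lipschitz on $K$. Choose $\eps$ so that $\psi_1-\psi_2\ge3\eps$ on $K$ and $u_n$ is $\eps$-ahead for large $n$.

From such a site $u$, move to the site $v$ of level $(1+\delta)t$ whose slope is closer to $\theta'$ by $\rho\delta$, stopping at $\theta'$ if it is reached. The slopes of $u$ and $v-u$ differ by $O(\rho)$. Hence
$$q_1(v)-q_1(u)-q_2(v-u)\ge(3\eps-C\rho)\delta t\ge2\eps\delta t$$
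for small $\rho$, and $v$ is again $\eps$-ahead. Iterating, we reach the slope $\theta'$ and stay there. Summing \eqref{small} gives the result.
\end{proof}

\begin{proof}[Proof of the first point of Theorem~\ref{main}]
The sites $(t,t)$ are strong, and $\tau(t,t)/t\to\psi_2(1)<\psi_1(1)$. So the conclusion of Lemma~\ref{spread} holds for all $\theta'\in(0,1)$, and $\limsup I(t)/t\le0$.

Suppose now that $I(t)\le-2\sigma t$ for some $\sigma>0$ and arbitrarily large $t$. We have to prove that $I(t)/t\to-1$. Fix a large integer $n$. For such a $t$ and for $\theta\in[-3\sigma/2,-\sigma]$, put $t_j=jt/n$ and $z_j=(t_j,\theta t_j)$. Call $j\in\{0,\dots,n-1\}$ \emph{mixed} if $j=0$ or $|I(t_j)-\theta t_j|\le3t/n$. For $j\ge1$, this happens for a set of $\theta$ of measure $O(1/j)$. We can thus choose $\theta$ so that at most $C\log n$ indices are mixed.

If $j$ is not mixed, all the paths from $z_j$ to $z_{j+1}$ and the neighbors of their sites belong to a single species $i$. Then $\tau(z_{j+1})-\tau(z_j)\le\psi_i(\theta)t/n+o(t)$. Since $I$ is $1$-Lipschitz, this is the case, with $i=2$, for every $j\ge(1-\sigma/8)n$. If $j$ is mixed, Lemma~\ref{shape} for $\max(\omega^1,\omega^2)$ bounds the increment by $Ct/n+o(t)$, with the convention $\tau(o)=0$. Therefore
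$$\frac{\tau(z_n)}t\le\psi_1(\theta)-\frac\sigma9\big(\psi_1(\theta)-\psi_2(\theta)\big)+\frac{C\log n}n+o(1).$$
For $n$ large, Lemma~\ref{spread} applies along a subsequence, with a negative limiting slope.
\end{proof}

\section{The strong species crosses the diagonal when $b<3/4$}\label{strong}

Fix $\gamma\in(\alpha,1]$. Since $P(\gamma)<0$, we can choose $\beta$ with
$$b\le\frac{b\gamma^2}{2\gamma-1}<\beta<1.$$
A site $(s,x)$ is \emph{good} if it is strong and $\tau(s,x)\le\beta x^2/s$. The next lemma propagates good sites along the curves $x=\mathrm{const}\cdot s^\gamma$.

\begin{lemma}\label{steplem}
There are $\eta,\theta_*,s_*,C,c>0$ with the following property. Let $u=(s,x)$ and $v=(s',x')$ satisfy
$$s\ge s_*,\quad s^{2/3}\le|x|\le\theta_*s,\quad \eta/2\le s'/s-1\le2\eta,\quad|x'-x(s'/s)^\gamma|\le10.$$
There are an event $G^1$ depending only on $\omega^1$, and an event $G^2$ depending only on $\omega^2$ at the levels in $(s,s']$, each of probability at least $1-C\exp(-cx^2/s^{4/3})$, such that on $G^1\cap G^2$, if $u$ is good, then $v$ is good. Moreover, $u$ and $v$ are then joined by a strong path whose positions lie in $[-2|x|,2|x|]$.
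\end{lemma}

\begin{proof}
Put $m=x^2/s$, $\varphi=x/s$ and $\delta=s'/s-1$. Let $G^2$ be the event that $T_2(u,v)\le q_2(v-u)+\eta^2m$ and that, for all $u\preceq z\preceq v$,
$$T_2(z,v)\ge-\eta m,\qquad T_2(u,z)\ge2b|\varphi|\,|x(z)-x|-5\eta m.$$
Let $G^1$ be the event that, for all $z\in\mathcal Q$ with $t(z)\le s'$,
$$T_1(o,z)\ge2\varphi x(z)-(1+C_0\theta_*)\varphi^2s'-\eta m.$$
When $\theta_*$ is small, (K3) and Lemma~\ref{max} give the stated probabilities.

In the rest of the proof, the constants do not depend on $\eta$ and $\theta_*$, and $s_*$ is chosen last. We have
$$q_2(v-u)=b\gamma^2\delta m\,(1+O(\eta+\theta_*)),\qquad x'^2/s'-m=(2\gamma-1)\delta m\,(1+O(\eta)).$$
By the choice of $\beta$, it follows that $\beta m+T_2(u,v)\le\beta x'^2/s'$ on $G^2$, if $\eta$ and $\theta_*$ are small.

It remains to apply Lemma~\ref{path} to the geodesic from $u$ to $v$. For $z$ on this geodesic, $T_2(u,z)=T_2(u,v)-T_2(z,v)\le C\eta m$, and hence $|x(z)-x|\le C\eta|x|$. So $\tau(u)+T_2(u,z)\le(\beta+C\eta)m$. On the other hand, $G^1$ and \eqref{deadline} show that a weak neighbor of $z$ has a time at least $(1-C\eta-C\theta_*)m-h$. Since $\beta<1$ and $m\ge s^{1/3}$, this is larger when $\eta,\theta_*$ are small and $s_*$ is large.
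\end{proof}

Choose $\theta_0\in(0,\theta_*/2)$ with $\psi_2(\theta_0)<\beta\theta_0^2$. By Section~\ref{macro},
\begin{equation}\label{init}
\P\big((s_0,\theta_0s_0)\text{ is good}\big)\to1\qquad\text{as }s_0\to\infty.
\end{equation}
To \emph{follow} a curve will mean to cut it into steps that satisfy the conditions of Lemma~\ref{steplem}, and to apply the lemma to each step.

\begin{proof}[Proof of the upper bound in Theorem~\ref{exponent}]
Let $\gamma\in(\alpha,1)$, so that $\gamma>2/3$. Follow the curve $x(s)=\theta_0s_0(s/s_0)^\gamma$, $s\ge s_0$. The ratio $x^2/s^{4/3}$ starts from $\theta_0^2s_0^{2/3}$ and grows geometrically from step to step. So, with probability tending to $1$ as $s_0\to\infty$, we have $I(s)\le3x(s)$ for all $s\ge s_0$. Now let $\gamma$ decrease to $\alpha$.
\end{proof}

\begin{proof}[Proof of the second point of Theorem~\ref{main}]
Since $b<3/4$, we can take $\gamma\in(\alpha,2/3)$. The corresponding $\beta$ is also admissible for the exponent $1$. Fix a large $A$ and let $t=2^k$ tend to infinity. Put
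$$m=A^2t^{1/3},\qquad u=(t,At^{2/3}),\qquad v=(2t,-A(2t)^{2/3}).$$
The strong species will reach $u$ with high probability, cross to $v$ with probability bounded below, and escape from $v$ with high probability.

\step{Step 1. Approach.}
The curve $x(s)=At^{2/3}(s/t)^\gamma$ meets the line $x=\theta_0s$ at a level $s_0$. Since $\gamma<2/3$, both $s_0$ and $t/s_0$ tend to infinity. Follow the curve from $s_0$ to $t$. Along it, $x^2/s^{4/3}=A^2(t/s)^{4/3-2\gamma}$. With \eqref{init}, the event $H_k=\{u\text{ is good}\}$ thus has probability at least $1-Ce^{-cA^2}-o(1)$.

\step{Step 2. Escape.}
Let $\theta=A(2t)^{-1/3}$. Follow the ray $x=-\theta s$, $s\ge2t$, using the exponent $1$. Let $F_k^i$ be the intersection of the events $G^i$ along this ray. Each $F_k^i$ has probability at least $1-Ce^{-cA^2}$. For large $t$, we have $\beta\theta^2<\psi_1(\theta)$. So if $v$ is good and $F^1_k\cap F^2_k$ occurs, Lemma~\ref{spread} shows that $\D$ fails.

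\step{Step 3. Control of the weak species.}
Choose $\rho>0$ with $\beta+7\rho<1$. Let $J_k$ be the event that $F_k^1$ occurs and that, for $z\in\mathcal Q$,
\begin{align}
T_1(o,z)-h&\ge-m&&\text{if }t(z)\le2t,\label{w1}\\
T_1(o,z)-h&\ge(1-5\rho)m&&\text{if }t(z)\le(1+\rho)t\text{ and }x(z)\ge(1-\rho)At^{2/3}.\label{w2}
\end{align}
Lemma~\ref{max}, used with $\varphi=0$ and with $\varphi=At^{-1/3}$, gives $\P(J_k)\ge1-Ce^{-cA^2}$ for large $k$.

\step{Step 4. Crossing.}
Choose $\eps>0$ such that $2p=\P(\chi<-2\eps)>0$. Cut the segment from $u$ to $v$ into $n$ pieces of length $r=t/n$. The horizontal displacement of a piece is at most $3An^{-1/3}r^{2/3}$. If $n$ is large in terms of $A$, (K4) shows that the passage time $T_2$ of a piece is at most $-\eps r^{1/3}$ with probability at least $3p/2$, for large $t$.

Apply Lemma~\ref{max} at the end of the piece with $\varphi=0$, and at its start with $\varphi=\pm r^{-1/3}$. We obtain a constant $K$, independent of $A$ and $n$, such that with probability at least $p$ the piece is \emph{lucky}: its geodesic has weight at most $-\eps r^{1/3}$, has partial weights at most $Kr^{1/3}$, and stays within $Kr^{2/3}$ of its initial position. The pieces use disjoint sets of levels.

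Assume that $H_k\cap J_k$ occurs and that all the pieces are lucky. Concatenate their geodesics, and add $\tau(u)$ to the partial weights. Take $n$ large, depending only on $A$. During the first $\rho n/4$ pieces, the sum is at most $(\beta+\rho)m$, and \eqref{w2} applies to the neighbors of the path. Afterwards, the sum is at most
$$m-(\eps\rho n/4-K)(t/n)^{1/3}\le-2m,$$
and \eqref{w1} applies. By Lemma~\ref{path}, $v$ is strong and $\tau(v)<0$. In particular, $v$ is good.

\step{Conclusion.}
Let $\mathcal F_k$ be generated by the whole of $\omega^1$, and by $\omega^2$ up to level $2^k$. The lucky events and $F_k^2$ are independent of each other and of $\mathcal F_k$. So, for large $k$,
$$\P(\D^c\mid\mathcal F_k)\ge p^n/2\qquad\text{on }H_k\cap J_k.$$
By L\'evy's zero-one law, the left-hand side tends to $0$ almost surely on $\D$. Thus, on $\D$, $H_k\cap J_k$ fails for all large $k$. Fatou's lemma gives $\P(\D)\le Ce^{-cA^2}$, and $A$ is arbitrary.
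\end{proof}

\section{The weak species holds the diagonal when $b>3/4$}\label{super}

We prove here the lower bound of Theorem~\ref{exponent}. With the first point of Theorem~\ref{main}, it gives the third point for $b>3/4$.

\begin{proof}
Put $w(t)=t^\alpha/\log t$ and $m(t)=w(t)^2/t$. As $tw'/w=\alpha-1/\log t$ and $P'(\alpha)<0$, we have for large $t$
\begin{equation}\label{slack}
bw'^2-m'=(w/t)^2P(tw'/w)\ge c\,(w/t)^2/\log t.
\end{equation}
Since $2\alpha-1>1/3$, the ratio $m(t)/t^{1/3}$ grows like a power of $t$. Fix a large $t_0$ and let $t_{j+1}=t_j+\lceil t_j/\log^2t_j\rceil$. We apply Lemma~\ref{start} to the sites $(t,w(t))$, $t\ge t_0$. The constants below may be random, but they do not depend on $h$.

\step{Step 1. The strong species has to go round.}
Assume that $(r,w(r))$ is weak for $t_0\le r\le s$, and let $z$ be a strong site of level $s$. For $t_j\le s$, its lineage crosses level $t_j$ at a position $w(t_j)+y_j$ with $y_j\ge0$. Let $\theta_j$ be the slope of the chord of $w$ over $[t_j,t_{j+1}]$. These slopes are positive and decreasing.

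Use the rough bound \eqref{lower} with $\varphi=\theta_j$ on each complete piece, and with $\varphi=0$ on the last, incomplete one. There are $O(\log^3s)$ pieces, so
$$\tau(z)\ge\sum_j(b\theta_j^2-C_0\theta_j^3)(t_{j+1}-t_j)+2b\sum_j\theta_j(y_{j+1}-y_j)-O(s^{1/3}\log^5s).$$
Summation by parts shows that the second sum is at least $-\theta_0y_0$, which is bounded. On $[t_j,t_{j+1}]$ we have $\theta_j=w'\cdot(1+O(\log^{-2}t_j))$. With \eqref{slack}, we get for large $s$
\begin{equation}\label{round}
\tau(z)\ge(1+c/\log s)\,m(s).
\end{equation}

\step{Step 2. The weak species goes straight.}
Let $\theta=w(t)/t$. Join $s_1$ to $(t,w(t))$ by $T_1$-geodesics through the sites $(t_j,\theta t_j)$ with $t_{j+1}\le t$. Let $z$ be a site of this path, of level $s$. By the rough bound \eqref{lower} with $\varphi=0$, the weight of the path up to $z$ exceeds its weight up to the end of the current geodesic by at most $O(s^{1/3}\log^2s)$. By (K2) and the rough form of (K3), it is therefore at most
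$$\theta^2(1+C\theta)\,s\,(1+C\log^{-2}s)+O(s^{1/3}\log^5s)\le(1+C\log^{-2}s)\,m(s),$$
because $\theta\le w(s)/s$. For large $s$, uniformly in $t$, this is less than the right-hand side of \eqref{round}. So Lemma~\ref{start} applies almost surely.
\end{proof}

\section{The critical case}\label{critical}

In this section $b=3/4$. We put $w(t)=t^{2/3}(\log t)^{1/3}$ and $m(t)=w(t)^2/t$. Now $P(tw'/w)=O(1/\log t)$, so
\begin{equation}\label{balance}
\int_2^t|bw'^2-m'|=o(t^{1/3}).
\end{equation}
The deterministic costs are balanced, and the margin has to come from $\E\chi>0$. That this sign makes constrained paths expensive is a known principle, see \cite{BG}. The interplay between curvature and fluctuations also appears in \cite{BGH}.

Let $\Lambda$ be a large constant, and let $t_0$ be large. We cut the levels into \emph{blocks} $[t_k,t_{k+1}]$ of lengths
$$\ell_k=\lfloor(\Lambda/|w''(t_k)|)^{3/4}\rfloor\asymp t_k(\log t_k)^{-1/4}.$$
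Fix a subdivision $0=\sigma_0<\dots<\sigma_M=1$ as follows. The first gap has length $\Lambda^{-0.7}$. The interval $[1-\Lambda^{-0.6},1]$ is cut into equal gaps of order $\Lambda^{-3/4}$. The rest is cut into equal gaps of order $\Lambda^{-1.1}$. With $\delta_i=\sigma_{i+1}-\sigma_i$, we have
\begin{equation}\label{mesh}
\Lambda^2\sum_i\delta_i^3\le C\Lambda^{-0.1}.
\end{equation}

The \emph{checkpoints} are the sites $(t,w(t))$ with $t=t_k+\sigma_i\ell_k$. A path from level $t_k$ to level $t_{k+1}$ is \emph{admissible} if it passes through or to the right of each checkpoint of the block. Write $w(t_k)+y$ and $w(t_{k+1})+y'$ for its end positions and $\omega^2(\pi)$ for its $2$-weight. We define
$$X_k=\ell_k^{-1/3}\min_{\pi\text{ admissible}}\Big(\omega^2(\pi)-b\int_{t_k}^{t_{k+1}}w'^2+2bw'(t_k)y-2bw'(t_{k+1})y'\Big),$$
where the paths lie in $\mathcal Q$. The variables $X_k$ are independent.

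\begin{lemma}\label{gain}
If $\Lambda$ is large, then $\liminf_k\E X_k\ge\E\chi/2$, and $\E e^{c|X_k|}$ is bounded for large $k$ for some $c>0$.
\end{lemma}

\begin{proof}
We measure levels from $t_k$ in units of $\ell_k$, positions in units of $\ell_k^{2/3}$, and times in units of $\ell_k^{1/3}$. The block becomes $[0,1]$, and $w''=-\Lambda+o(1)$ on it. Here $o(1)$ refers to $k\to\infty$ with $\Lambda$ fixed. Rounding errors and the cubic terms of (K2) and \eqref{lower} are deterministic $o(1)$ terms, which we do not write. Put $T=T_2$.

Let $a_0,\dots,a_M$ be the checkpoints, and let $\theta_i$ be the slope of $a_{i+1}-a_i$. Let $v_i$ be the point of level $1$ on the line through $a_i$ and $a_{i+1}$. We compare sites of the same level by their positions. Then $v_0>\dots>v_{M-1}=a_M$.

\step{Step 1. Moving the path onto the checkpoints.}
Let $a\le x$ be on one level and $v\le v'$ on a later one. A path from $a$ to $v'$ must meet a path from $x$ to $v$. Exchanging their ends gives the classical crossing inequality \cite{AW}
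\begin{equation}\label{cross}
T(a,v)+T(x,v')\le T(a,v')+T(x,v).
\end{equation}
Let an admissible path $\pi$ cross the levels $\sigma_i$ at $x_i\ge a_i$, and put $z=x_M$. Let $J$ be the least index with $v_J\le z$. If $J\ge1$, the triangle inequality gives
$$\omega^2(\pi)\ge\sum_{i<J}\big(T(x_i,v_i)-T(x_{i+1},v_i)\big)+T(x_J,z).$$
All these times are finite, by \eqref{cross} and a downward induction starting from $T(x_J,z)<\infty$. For $1\le i\le J$, group the two terms that contain $x_i$. By \eqref{cross}, replacing $x_i$ by $a_i$ does not increase their sum. Define
$$Y=\sum_{i<M}\big(T(a_i,v_i)-T(a_{i+1},v_i)\big).$$
The $i$th term of $Y$ is at most $T(a_i,a_{i+1})$. Therefore
$$\omega^2(\pi)\ge Y+\big[T(x_0,v_0)-T(a_0,v_0)\big]+\Big[T(a_J,z)-\sum_{i\ge J}T(a_i,a_{i+1})\Big].$$
If $J=0$, we simply have $\omega^2(\pi)\ge Y+T(x_0,z)-\sum_iT(a_i,a_{i+1})$. Write $y=x_0-a_0$ and $y'=z-a_M$, and set
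\begin{align*}
U&=\min_{y\ge0}\big[T(x_0,v_0)-T(a_0,v_0)+2bw'(0)y\big]\le0,\\
V_J&=\min_{z\ge v_J}\big[T(a_J,z)-2bw'(1)y'\big]-\sum_{i\ge J}T(a_i,a_{i+1})\qquad(J\ge1),\\
V_0&=\inf_{y\ge0,\ z\ge v_0}\big[T(x_0,z)+2bw'(0)y-2bw'(1)y'\big]-\sum_{i\ge0}T(a_i,a_{i+1}).
\end{align*}
We have proved that
\begin{equation}\label{decomp}
X_k\ge Y-b\int_0^1w'^2+U+\min_JV_J.
\end{equation}

\step{Step 2. The main term.}
By (K3), the convergence in (K4) implies convergence of the means. So $\E T(a_i,v_i)=b\theta_i^2(1-\sigma_i)+(1-\sigma_i)^{1/3}\E\chi+o(1)$, and likewise for $T(a_{i+1},v_i)$. The terms in $\E\chi$ telescope. With \eqref{mesh},
$$\E Y-b\int_0^1w'^2=\E\chi-\frac{b\Lambda^2}{12}\sum_i\delta_i^3+o(1)\ge\E\chi-C\Lambda^{-0.1}+o(1).$$

\step{Step 3. The free start.}
Put $\lambda=w'(0)-\theta_0=\Lambda^{0.3}/2+o(1)$, and fix $\eps\in(0,1)$. For $y>\eps^2$, apply Lemma~\ref{max} at $v_0$ with $\varphi=\theta_0$, and (K3). The bracket defining $U$ is then at least $2b\lambda\eps^2-Z$, where $Z$ has an exponential tail, uniformly in $\Lambda$.

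Let $x^*=a_0+y^*$ minimize $T(x_0,v_0)+2b\theta_0y$ over $y\in[0,\eps^2]$. Let $a^-$ be the point of level $-\eps^3$ on the line through $a_0$ and $v_0$. The site $x^*$ is independent of the weights of levels at most $0$. So (K3) gives
$$\E[T(a^-,x^*)\mid x^*]\le b\theta_0^2\eps^3+2b\theta_0y^*+C\eps.$$
Moreover $T(x^*,v_0)\ge T(a^-,v_0)-T(a^-,x^*)$, and $\E T(a^-,v_0)-\E T(a_0,v_0)\ge b\theta_0^2\eps^3+o(1)$ as in Step 2. Thus the non-positive variable $T(x^*,v_0)+2b\theta_0y^*-T(a_0,v_0)$ has mean at least $-C\eps+o(1)$. Altogether,
$$\E U\ge-C\eps-\E(Z-2b\lambda\eps^2)_++o(1).$$
This is as close to $0$ as we wish if we take first $\eps$ small and then $\Lambda$ large.

\step{Step 4. The free end.}
Put $r_J=1-\sigma_J$. For $J\ge1$, Lemma~\ref{max} at $a_J$ with $\varphi=\theta_J$ gives, for all $z$,
$$T(a_J,z)\ge b\theta_J^2r_J+2b\theta_J(z-v_J)-Z_Jr_J^{1/3},$$
where $Z_J\ge0$ has a uniformly exponential tail. For $J=0$, the same bound holds for $T(x_0,z)+2bw'(0)y$. To see this, apply the lemma to each window $y\in[n,n+1)$, and note that the extra term $2b\lambda y\ge n$ makes the union bound summable.

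Let $Z_*$ be the maximum of the $Z_J$ and of the variables $\delta_i^{-1/3}|T(a_i,a_{i+1})-b\theta_i^2\delta_i|$. Then $\P(Z_*\ge\zeta)\le C\Lambda^{1.1}e^{-c\zeta}$. Since $\theta_J\ge w'(1)$ and $v_J-a_M=\sum_{i\ge J}(\theta_J-\theta_i)\delta_i$, we obtain
$$V_J\ge\Delta_J-2Z_*\sum_{i\ge J}\delta_i^{1/3},\qquad\Delta_J=b\sum_{i\ge J}\delta_i\big[(\theta_J-w'(1))^2-(\theta_i-w'(1))^2\big]\ge0.$$
If $r_J\le\Lambda^{-0.6}$, the sum of the $\delta_i^{1/3}$ is at most $C\Lambda^{-0.1}$. Otherwise, it is at most $C\Lambda^{-0.1}+Cr_J\Lambda^{0.74}$, while $\Delta_J\ge c\Lambda^2r_J^3\ge cr_J\Lambda^{0.8}$. Hence
$$\min_JV_J\ge-CZ_*\Lambda^{-0.1}-(CZ_*\Lambda^{0.74}-c\Lambda^{0.8})_+,$$
and the mean of the right-hand side tends to $0$ as $\Lambda\to\infty$.

With \eqref{decomp}, this proves the bound on $\E X_k$. For fixed $\Lambda$, the same estimates give an exponential lower tail. For the upper tail, use the concatenation of the geodesics between successive checkpoints.
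\end{proof}

\begin{proof}[Proof of the third point of Theorem~\ref{main} for $b=3/4$]
We apply Lemma~\ref{start} to the checkpoints. If they are all weak, then $I(t)/t$ does not tend to $-1$, so $\D$ occurs. Put $e(t)=t^{1/3}(\log\log t)^2$. There are $O((\log t)^{1/4})$ checkpoints with levels in $[t,2t]$, so the fine bounds are available. Again, the constants may be random but do not depend on $h$.

\step{Step 1. Control of the strong species.}
We have $\sum_{j<k}\ell_j^{1/3}\asymp(\log t_k)^{1/4}\ell_k^{1/3}\asymp t_k^{1/3}(\log t_k)^{1/6}$. By Lemma~\ref{gain} and Bernstein's inequality,
$$\sum_{j<k}X_j\ell_j^{1/3}\ge c\,t_k^{1/3}(\log t_k)^{1/6}$$
outside an event of probability $C\exp(-c(\log t_k)^{1/4})$. This is summable in $k$.

Let $z=(s,x)$ be strong, with $t_k\le s<t_{k+1}$ and $s$ large. Assume that the checkpoints up to level $s$ are weak. The lineage of $z$ is then admissible in each complete block. Let $w(t_k)+y$, with $y\ge0$, be its position at level $t_k$, and put $\phi=bw'(t_k)$. The boundary terms in the definitions of the $X_j$ telescope. With \eqref{balance}, the time of the lineage at level $t_k$ is at least
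$$m(t_k)+2\phi y+g(s),\qquad g(s)=c\,s^{1/3}(\log s)^{1/6}.$$

If $y>s^{2/3}\log^4s$, the rough bound with $\varphi=0$ gives
\begin{equation}\label{far}
\tau(z)\ge s^{1/3}\log^4s.
\end{equation}
The smaller values of $y$ are covered by $O(\log^4s)$ windows of width $t_k^{2/3}$. For them, the fine bound with $\varphi=w'(t_k)$ gives
\begin{equation}\label{star}
\tau(z)\ge m(t_k)+2\phi(x-w(t_k))-\phi^2(s-t_k)/b+g(s)-O(e(s)).
\end{equation}
Using $\varphi=0$ instead, we see that in both cases
\begin{equation}\label{free}
\tau(z)\ge(1-o(1))\,m(s).
\end{equation}

\step{Step 2. The route of the weak species.}
Let $a=(t,w(t))$ be a checkpoint, and put $A=(\log t)^{1/3}$. Let $t'$ be a power of $2$ in $[t/(2A^2),t/A^2]$. Join $s_1,(2,0),(4,0),\dots,(t',0),a$ by $T_1$-geodesics. Let $S(z)$ be the weight of this path up to its site $z=(s,x)$. We have to compare $S(z)$ with the times of the strong neighbors of $z$, for large $s$.

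If $s\le t'$, the fine bounds give $S(z)\le O(e(s))$, and \eqref{free} is enough. Next, $S(a)\le w(t)^2/(t-t')+O(e(t))=m(t)+O(e(t))$. For $s\ge t'$ we have $S(z)=S(a)-T_1(z,a)$, so the fine bound at $a$ yields
\begin{equation}\label{up}
S(z)\le m(t)-2\varphi(w(t)-x)+\varphi^2(t-s)+O(e(t))
\end{equation}
for each of the values of $\varphi$ used below.

\step{Step 3. The levels $t'\le s\le t/4$.}
Put $\theta=w(t)/t$ and $d=x-\theta s$. With $\varphi=\theta$, \eqref{up} reads $S(z)\le\theta^2s+2\theta d+O(e(t))$. The fine bound at $s_1$ with $\varphi=\theta+t^{-1/3}$ gives
$$S(z)\ge\theta^2s+2(\theta+t^{-1/3})d-O(e(t)).$$
Hence $d\le O(t^{1/3}e(t))$ and $S(z)\le\theta^2s+O(Ae(t))$. Now $\theta^2s\le(4^{-2/3}+o(1))m(s)$, and $m(s)\ge cA^{4/3}t^{1/3}$ is much larger than $Ae(t)$. So $S(z)\le m(s)/2$, and \eqref{free} is again enough.

\step{Step 4. The levels $t/4<s<t$.}
With $\varphi=0$, \eqref{up} gives $S(z)\le m(t)+O(e(t))$. This deals with a neighbor that satisfies \eqref{far}. For a neighbor $z'$ that satisfies \eqref{star}, take $\varphi=\phi$ in \eqref{up}. The terms in $x$ cancel, and
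$$\tau(z')-S(z)\ge g(s)-O(e(t))+\int_{t_k}^s\Big(2\phi w'-\frac{\phi^2}b-m'\Big)+\int_s^t(2\phi w'-\phi^2-m').$$
The first integrand equals $bw'^2-m'-b(w'-w'(t_k))^2$. By \eqref{balance}, its integral is $o(t^{1/3})+O(\Lambda^2\ell_k^{1/3})=o(t^{1/3})$.

In the second integral, at level $r\in[s,t]$, write $\phi=\lambda w(r)/r$. Then $\lambda=\frac12(r/s)^{1/3}+o(1)\in[0.49,0.8]$, and the integrand is
$$(w(r)/r)^2\big[(1-\lambda)(\lambda-\tfrac13)+o(1)\big]\ge0.$$
Since $e(t)=o(g(s))$, we get $\tau(z')>S(z)$. So Lemma~\ref{start} applies almost surely.
\end{proof}

\section{Concluding remarks}

On $\D$, the weak species owns half of the quadrant, although it is strictly slower in every direction inside that half. A comparison of speeds is thus not enough to predict densities. Nor is the full knowledge of the two shapes, unless the fluctuation exponent is known too.

Two questions remain open. The first is whether $I(t)=t^{\alpha+o(1)}$ holds almost surely on $\D$. We have obtained the lower bound only on a sub-event of positive probability.

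The second is the non-oriented model of \cite{GM2}. The heuristic of the introduction suggests that, at a point of contact where the curvatures are isotropic, the weak species can survive when $b>(2\xi-1)/\xi^2$ and cannot when $b<(2\xi-1)/\xi^2$, where $\xi$ is the wandering exponent. In the plane this would again give $3/4$. We leave this as a conjecture.

\end{document}
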